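\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\sSU}{\mathrm{SU}}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\cp}{\mathrm{Cap}}
\newcommand{\veps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\begin{center}
{\LARGE\bf Compact bags from collapsing bundles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip
\begin{center}{\bf Abstract}\end{center}
In 2022, Popov proposed that quarks and gluons are confined to a compact region $S\subset\R^3$ because the fibres of the gauge bundle, with metric $\rho^2\dd s^2_G$, shrink to points outside $S$. We show that his Lagrangian has no regular stationary solution of this kind, and that the proposal becomes a theorem of classical field theory once the volume and the curvature of the fibres are kept in the action. For $G=\sSU(N)$ with $N\ge3$, we prove that every finite-energy stationary state of the non-Abelian theory with bounded Dirac fields and a subcritical electric potential vanishes identically outside a compact set. No symmetry or minimality is assumed. For all values of the couplings we construct a baryon whose bag is a ball of finite radius. We also prove that a static quark and antiquark form a compactly supported state with linearly rising energy, and we find the $\sSU(3)$ string tension in closed form.

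\section{Introduction}

\noindent{\bf Bag models.} In the MIT model \cite{MIT} a hadron is a bounded region $S$, and the fields are set to zero outside it by hand. Friedberg and Lee \cite{FL} replaced the characteristic function of $S$ by a dynamical scalar field which multiplies the Yang-Mills Lagrangian. In the color dielectric models \cite{NP,CNP,Birse} the quark mass also diverges where this field vanishes. In all these models the dependence on the scalar field is chosen on phenomenological grounds.

\head{Geometric confinement.} Popov \cite{Popov} identified the scalar field with the size $\rho$ of the fibres of the principal bundle $P=M\times G$ over Minkowski space $M$. His main claim is that the field equations make $\rho$ vanish outside a compact set $S$, so that $P$ collapses to $M$ there and no room is left for quarks and gluons. The argument is heuristic, and no solution with this property is constructed.

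\head{Earlier results.} Le Treust \cite{LT} proved that the Friedberg-Lee model without gluons has ground and excited states when the Yukawa coupling is large enough. His quarks have a finite mass at infinity, so their wave functions have tails. Compactly supported Dirac solitons occur in the fractional model of Mathieu and Saly \cite{MS}, as proved by Balabane, Cazenave and V\'azquez \cite{BCV}. That model has neither a gauge field nor a dielectric. Arod\'z and Lis \cite{AL} found compact Q-balls for the potential $|\phi|$. When these are coupled to a Maxwell field, the Coulomb field extends to infinity. Dick \cite{Dick} obtained a linear potential for a point source in a theory with a massive dilaton. For a single elliptic equation it is classical that a sub-quadratic potential leads to compact support \cite{PSZ}, and we borrow the local energy method \cite{ADS} from that subject. We know of no earlier compact support theorem for a non-Abelian gauge field coupled to Dirac quarks.

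\head{Results of this paper.} In Section 2 we derive a Lagrangian from the warped metric on $P$ and show why that of \cite{Popov} has to be changed. Theorem 1 in Section 3 proves the collapse of the bundle outside a compact set for general stationary states, with a bound on the size of the bag that is linear in the field energy. Theorem 2 in Section 4 constructs a compact baryon with Dirac quarks. Theorem 3 in Section 5 constructs compact states carrying gluon flux and determines the string tension. Throughout, $C$ and $c$ denote positive constants that may change from line to line.

\section{Lagrangian from the warped metric}

\noindent{\bf Metric on $P$.} Let $G=\sSU(N)$ and $n=\dim G=N^2-1$. Let $I_a$ be a basis of $\mathrm{su}(N)$, orthonormal for $\langle\xi,\xi'\rangle=-\mathrm{tr}\,\xi\xi'$, with structure constants $f_{abc}$. A gauge potential $\CA$ defines a connection form $\varpi$ on $P$, with curvature $\CF=\dd\varpi+\varpi\wedge\varpi$. Following \cite{Popov}, we consider the metric
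\begin{equation}
\dd s^2_P=\dd s^2_M+\rho^2\langle\varpi,\varpi\rangle ,
\end{equation}
where $\dd s^2_M$ has signature $(-+++)$. The volume of a fibre is proportional to $\rho^n$.

\head{Curvature of the fibres.} Let $L_a$ be the vertical vector fields with $\varpi(L_a)=I_a$. They commute with horizontal lifts, and $e_a=L_a/\rho$ is an orthonormal vertical frame. By the Koszul formula, the vertical part of the Levi-Civita derivative of $e_a$ is zero along horizontal vectors and equals $\frac12f_{cab}e_b$ along $L_c$. So the connection induced on the vertical tangent bundle is $\frac12\varpi$, acting in the adjoint representation. Its curvature is $\CK=\frac12\CF-\frac14\varpi\wedge\varpi$. Since $\sum f_{abc}^2=2Nn$, contraction with the metric of $P$ gives
\begin{equation}
|\CK|^2=\frac14\langle\CF_{\mu\nu},\CF^{\mu\nu}\rangle+\frac{Nn}{8\rho^4},\qquad
|\mathrm{II}|^2=n\,\partial_\mu\ln\rho\,\partial^\mu\ln\rho ,
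\end{equation}
where $\mathrm{II}$ is the second fundamental form of the fibres. The use of a vertical curvature as a potential is taken from \cite[(4.12)--(4.15)]{Popov}. There the indices are contracted at $\rho=1$ and the fibre volume is left out.

\head{Lagrangian.} As the bosonic action we take the integral over $P$ of $-g_*^{-2}|\CK|^2-\frac12v_*^2|\mathrm{II}|^2$. Quarks are finitely many equivariant $\C^N$-valued spinors $\Psi_f$ on $P$. On them, minus the Laplacian of the fibre equals $n/(N\rho^2)$. We add its square root, the Kaluza-Klein mass, to the bare masses $m_f\ge0$.

Now integrate over the fibre, with $G$ normalized to unit volume, and put $\sigma=2v_*n^{-1/2}\rho^{n/2}$ and $\psi_f=\rho^{n/2}\Psi_f$. The result is
\begin{equation}\label{L}
\mathcal L=-\frac{\sigma^2}{4g^2}\langle\CF_{\mu\nu},\CF^{\mu\nu}\rangle-\frac12\partial_\mu\sigma\partial^\mu\sigma-b\sigma^p
+\mathrm{Re}\sum_f\bar\psi_f\big(\im\gamma^\mu\nabla_\mu-M_f(\sigma)\big)\psi_f ,
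\end{equation}
where $\nabla_\mu=\partial_\mu+\CA_\mu$ and
\begin{equation}
M_f(\sigma)=m_f+\kappa\sigma^{-q},\qquad p=2-\frac8n,\qquad q=\frac2n .
\end{equation}
The constants $g,b,\kappa$ are positive, and we allow them to be arbitrary. The first two terms of \eqref{L} have the same form as in \cite{Popov}, with $\sigma$ in place of $\rho$. The differences lie in the potential and in the quark mass.

From now on $N\ge3$. Then
\begin{equation}\label{range}
1\le p<2,\qquad 0<q<1-\frac p2 ,
\end{equation}
and nothing else about the exponents will be used, except in the closed formula for the string tension. For $\sSU(3)$ we have $p=1$ and $q=\frac14$. For $\sSU(2)$ we have $p=-\frac23$, so the potential diverges as the fibre shrinks.

\head{Stationary equations.} Let $\sigma$ and $\CA$ be independent of time, and let $\psi_f$ have the time dependence $e^{-\im\omega_ft}$. Write $\Phi=\CA_0$, $E_k=\nabla_k\Phi$ and $B_k=\frac12\epsilon_{kij}\CF_{ij}$, and let $\alpha_k,\beta$ be the Dirac matrices. Where $\sigma>0$, the field equations are Amp\`ere's law and
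\begin{gather}
\Delta\sigma=pb\sigma^{p-1}+g^{-2}\sigma\big(|B|^2-|E|^2\big)-q\kappa\sigma^{-q-1}\sum_f\psi_f^\dagger\beta\psi_f ,\label{eqs}\\
\langle\nabla_k(\sigma^2E_k),\xi\rangle=g^2\sum_f\psi_f^\dagger\,\im\xi\,\psi_f\qquad\mbox{for all }\xi\in\mathrm{su}(N),\label{gauss}\\
(-\im\alpha_k\nabla_k+\beta M_f)\psi_f=(\omega_f+\im\Phi)\psi_f .\label{dirac}
\end{gather}

\head{No collapse for the quartic model.} In the Lagrangian (4.25) of \cite{Popov}, every term other than $(\partial\rho)^2$ is divisible by $\rho^2$, up to a total derivative. The static equation for $\rho$ therefore reads $\Delta\rho=W\rho$, where $W$ is a polynomial in $\rho$, the other fields and their first derivatives.

\head{Proposition.} {\it Let $\rho\in C^1(\R^3)$ be non-negative and solve $\Delta\rho=W\rho$ in $\Omega=\{\rho>0\}$, with $W$ bounded on bounded subsets of $\Omega$. Then $\Omega$ is empty or equal to $\R^3$.}

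\smallskip
Indeed, otherwise some open ball in $\Omega$ has a boundary point $x_0$ with $\rho(x_0)=0$. Hopf's lemma gives $\nabla\rho(x_0)\ne0$, which is impossible at a minimum of a $C^1$ function.

The quarks meet a second obstruction. In that model $\rho\psi$ obeys a Dirac equation with the locally bounded mass $m_0+m_1\rho$. By unique continuation \cite{Jer}, a non-zero $H^1$ solution of a Dirac equation with locally bounded potentials cannot have compact support. The conditions $p<2$ and $q>0$ remove these two obstructions.

\section{Collapsing bundles and compact bags}

\noindent{\bf Stationary states.} Put $|\psi|^2=\sum_f|\psi_f|^2$ and
\begin{equation}
e=|\nabla\sigma|^2+b\sigma^p+g^{-2}\sigma^2\big(|E|^2+|B|^2\big)+\kappa\sigma^{-q}|\psi|^2 .
\end{equation}
By a {\it stationary state} we mean a configuration with the following properties.
\begin{itemize}
\item The function $\sigma\ge0$ is continuous on $\R^3$. In $\Omega=\{\sigma>0\}$ all fields are smooth and solve the field equations.
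\item The function $|\psi|$, extended by zero outside $\Omega$, is continuous, and $|\psi||\nabla\psi|\in L^1(\Omega)$.
\item The field energy $\CE=\int_\Omega e$ is finite.
\end{itemize}
The {\it bag} is $S=\overline\Omega$. Outside $\Omega$ the fibre is a point and there is no gauge field. No regularity of $\partial\Omega$ is required.

We call the state {\it subcritical} if there are constants $0\le\vartheta<1$ and $K$ such that
\begin{equation}\label{sub}
|\psi|\le K,\qquad|\omega_f|\le K,\qquad\|\Phi\|\le\vartheta\kappa\sigma^{-q}+K\qquad\mbox{in }\Omega ,
\end{equation}
where $\|\cdot\|$ is the operator norm. The last condition keeps the electric potential below the mass barrier where the fibres are small, and so excludes Klein tunnelling. It holds for all bounded $\Phi$, and it allows $\Phi$ to diverge at $\partial\Omega$. The magnetic field is not restricted.

\head{Theorem 1.} {\it There is $\veps_0>0$, depending only on $N,g,b,\kappa,\vartheta,K$, such that the bag of every subcritical stationary state is covered by at most $\CE/\veps_0$ closed balls of radius $4$. In particular $S$ is compact, and each of its connected components has diameter at most $8\CE/\veps_0$.}

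\smallskip
The electric field and the quarks both enter \eqref{eqs} with the wrong sign for a maximum principle. We compensate these terms by means of the Gauss law and the Dirac equation.

\head{Three identities.} Let $J_k=\sum_f\psi_f^\dagger\,\im\beta\alpha_k\psi_f$. This vector is real and gauge invariant, and $|J|\le|\psi|^2$. In $\Omega$, equations \eqref{eqs}--\eqref{dirac} give
\begin{align}
\dv(\sigma\nabla\sigma)&=|\nabla\sigma|^2+pb\sigma^p+g^{-2}\sigma^2\big(|B|^2-|E|^2\big)-q\kappa\sigma^{-q}\sum_f\psi_f^\dagger\beta\psi_f ,\label{I1}\\
\dv\big(\sigma^2\langle\Phi,E\rangle\big)&=\sigma^2|E|^2+g^2\sum_f\psi_f^\dagger\,\im\Phi\,\psi_f ,\label{I2}\\
\dv J&=2\sum_f\Big(M_f|\psi_f|^2-\psi_f^\dagger\beta(\omega_f+\im\Phi)\psi_f\Big).\label{I3}
\end{align}
For \eqref{I3}, note that $\im\beta\alpha_k$ is Hermitian and that $\im\beta\alpha_k\nabla_k\psi_f=(M_f-\beta(\omega_f+\im\Phi))\psi_f$.

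\head{Crossing the edge.} Extend all terms by zero outside $\Omega$. We claim that \eqref{I1}--\eqref{I3} then hold as distributions on $\R^3$. All terms are locally integrable, by \eqref{sub} and $\CE<\infty$. Let $\zeta$ be a test function on $\R^3$, and let $\eta$ be smooth and non-decreasing, with $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$.

Test \eqref{I1} with $\zeta\,\eta(\sigma/\veps)$, which has compact support in $\Omega$. The term containing $\eta'$ is at most $C\int_{0<\sigma<2\veps}|\nabla\sigma|^2$, and this tends to zero with $\veps$. The same cut-off shows that $\sigma\in H^1_{\rm loc}(\R^3)$.

For \eqref{I2}, test \eqref{gauss} with $\zeta\,\eta(\sigma/\veps)\Phi_h$, where $\Phi_h=\Phi\min(1,h/|\Phi|)$. The term containing $\eta'$ is at most $Ch\int_{0<\sigma<2\veps}\sigma|E||\nabla\sigma|$, which tends to zero. Then let $h\to\infty$, using $|\nabla\Phi_h|\le|E|$ and dominated convergence.

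Test \eqref{I3} with $\zeta\,\eta(|\psi|/\veps)$. The term containing $\eta'$ is at most $C\int_{0<|\psi|<2\veps}|\psi||\nabla\psi|$, which again tends to zero. This proves the claim.

\head{A positive divergence.} Define
\begin{equation}
X=\sigma\nabla\sigma+2g^{-2}\sigma^2\langle\Phi,E\rangle+\frac{q+3}{2(1-\vartheta)}\,J .
\end{equation}
The second term reverses the sign of $|E|^2$ in \eqref{I1}. By \eqref{sub}, the right side of \eqref{I3} is at least $2(1-\vartheta)\kappa\sigma^{-q}|\psi|^2-4K|\psi|^2$. The coefficient of $\kappa\sigma^{-q}|\psi|^2$ in $\dv X$ is therefore at least $-q-2\vartheta+q+3\ge1$. Hence on $\R^3$
\begin{equation}\label{X}
\dv X\ge e-C|\psi|^2,\qquad|X|\le C\big((\sigma+\sigma^{1-q})\sqrt e+|\psi|^2\big).
\end{equation}

\head{Small energy forces collapse.} Let $B_r$ denote concentric balls of radius $r$.

\head{Lemma.} {\it Let $\sigma\in H^1(B_2)$ be non-negative, let $e$ and the vector field $X$ be integrable on $B_2$, and let $\ell$ be a measurable function with $0\le\ell\le K'$ that vanishes where $\sigma=0$. Suppose that
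\begin{gather*}
|\nabla\sigma|^2+\sigma^p+\sigma^{-q}\ell^2\le K'e,\qquad\dv X\ge e-K'(\sigma^2+\ell^2),\\
|X|\le K'\big((\sigma+\sigma^{1-q})\sqrt e+\ell^2\big).
\end{gather*}
There is $\veps_0=\veps_0(K',p,q)>0$ such that $\int_{B_2}e\le\veps_0$ implies $\sigma=0$ almost everywhere in $B_1$.}

\smallskip
To prove this, put $y=y(r)=\int_{B_r}e$ for $1\le r\le2$, and assume $y\le1$. Sobolev's inequality on $B_r$ gives $\|\sigma\|_6\le C(\|\nabla\sigma\|_2+\|\sigma\|_p)\le Cy^{1/2}$. By H\"older's inequality, for $p<\nu<6$,
\begin{equation}
\int_{B_r}\sigma^\nu\le\Big(\int_{B_r}\sigma^p\Big)^{1-t}\Big(\int_{B_r}\sigma^6\Big)^t\le Cy^{1+2t},\qquad t=\frac{\nu-p}{6-p}.
\end{equation}
By \eqref{range} this applies to $\nu=2$ and to $\nu=2-2q$. With $t_0=(2-2q-p)/(6-p)>0$ we obtain
\begin{equation}
\int_{B_r}\big(\sigma^2+(\sigma+\sigma^{1-q})\sqrt e\,\big)\le Cy^{1+t_0}.
\end{equation}
Next split $B_r$ into $\{\sigma\le k\}$ and $\{\sigma>k\}$, with $k=y^{1/6}$. This gives
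\begin{equation}
\int_{B_r}\ell^2\le Ck^qy+Ck^{-6}\int_{B_r}\sigma^6\le C\big(y^{1+q/6}+y^2\big).
\end{equation}
Put $t_1=\min(t_0,q/6)$. Test the inequality for $\dv X$ with a cut-off function that equals one on $B_{r'}$ and is supported in $B_r$. We find
\begin{equation}
y(r')\le\frac{C_*}{r-r'}\,y(r)^{1+t_1}\qquad\mbox{for }1\le r'<r\le2 .
\end{equation}
The numbers $y_i=y(1+2^{-i})$ thus satisfy $y_{i+1}\le2^{i+1}C_*y_i^{1+t_1}$. Choose $\veps_0\le1$ with $2C_*\veps_0^{t_1}\le2^{-1/t_1}$. If $y_0\le\veps_0$, induction gives $y_i\le\veps_02^{-i/t_1}$. Hence $y(1)=0$, and the lemma is proved.

\head{Proof of Theorem 1.} By \eqref{X} the lemma applies around every point, with $\ell=|\psi|$. So the ball of radius 2 around any point of $\Omega$ carries field energy greater than $\veps_0$. Take a maximal set of points of $\Omega$ at mutual distances at least 4. The balls of radius 2 around them are disjoint, so there are at most $\CE/\veps_0$ points. By maximality, the closed balls of radius 4 around them cover $S$. This proves the theorem.

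\head{Additional terms.} The theorem remains true if the quartic potential, the Yukawa coupling and the gluon mass term of \cite{Popov} are added to \eqref{L}. The first two lower $\dv X$ by at most $C(\sigma^2+|\psi|^2)$, which the lemma allows. The mass term, in the unitary gauge, adds to $\dv X$ a positive multiple of $\sigma^2(|\Phi|^2+\sum_k|\CA_k|^2)$. This expression is then included in $e$.

\section{Baryons}

\noindent{\bf Color singlet.} Take $N$ quark fields with the same bare mass $m\ge0$, one of each color, and give them the same spinor wave function
\begin{equation}
\psi=\begin{pmatrix}u(r)\chi\\ \im v(r)\,(\hat x\cdot\vec\tau)\chi\end{pmatrix},
\end{equation}
where $\chi\in\C^2$ is a unit vector and $\vec\tau$ are the Pauli matrices. As in \cite{FL}, the total color current vanishes because the generators are traceless. So $\CA=0$ solves the Yang-Mills equations exactly. Write $\lambda$ for the common frequency, and put $w=u^2+v^2$ and $s=u^2-v^2$. The remaining equations are
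\begin{gather}
u'=-(\lambda+M)v,\qquad(r^2v)'=(\lambda-M)r^2u,\qquad\int w\,\dd^3x=1,\label{rad}\\
\Delta\sigma=pb\sigma^{p-1}+NM'(\sigma)s .\label{rads}
\end{gather}

\head{Theorem 2.} {\it For all $N\ge3$, $g,b,\kappa>0$ and $m\ge0$, there is a subcritical stationary state of this form with $\lambda>0$ whose bag is a ball of finite radius. The field $\sigma$ is $C^1$ and $\psi$ is continuous on all of $\R^3$.}

\smallskip
In particular, no sources sit on the surface of the bag. The proof occupies the rest of this section.

\head{Regularized problem.} For $0<\delta\le1$ put $M_\delta(\sigma)=m+\kappa(\sigma+\delta)^{-q}$. Define
\begin{equation}
H_0(\sigma)=\int\Big(\frac12|\nabla\sigma|^2+b\sigma^p\Big),\qquad
T_\lambda(u,\sigma)=\int\Big(\frac{|\nabla u|^2}{\lambda+M_\delta(\sigma)}+(M_\delta(\sigma)-\lambda)u^2\Big).
\end{equation}
The form $T_\lambda$ arises by eliminating the lower spinor component, as in \cite{Tal,DES}. Let $\CC$ be the convex cone of radial non-increasing functions $\sigma\ge0$ with $H_0(\sigma)<\infty$. For $\sigma\in\CC$ and a non-zero radial $u\in H^1(\R^3)$, the function $\lambda\mapsto T_\lambda$ is strictly decreasing on $(0,\infty)$, positive near zero and negative at infinity. Denote its zero by $\Lambda(u,\sigma)$. We minimize $N\Lambda(u,\sigma)+H_0(\sigma)$.

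Take a fixed pair with $\sigma=1$ on the support of $u$. It shows that the infimum is less than a constant $C_1$ independent of $\delta$. Along a minimizing sequence we then have $\lambda_i=\Lambda(u_i,\sigma_i)\le C_1$ and, by monotonicity,
\begin{equation}\label{decay}
\sigma_i(r)\le Cr^{-3/p}.
\end{equation}
For small $\delta$ there is thus a radius $r_1$ beyond which $M_\delta(\sigma_i)-\lambda_i\ge1$.

Normalize $\|u_i\|_2=1$. The equation $T_{\lambda_i}=0$ bounds $u_i$ in $H^1$. It also gives $\int_{r>r_1}u_i^2\le C_1\int_{r<r_1}u_i^2$ and $\int M_\delta(\sigma_i)u_i^2\le\lambda_i$. Hence a subsequence converges weakly, and strongly in $L^2_{\rm loc}$, to a pair $(u,\sigma)$ with $u\neq0$, and $\lambda_i\to\lambda>0$. The gradient term of $T$ is weakly lower semicontinuous. The other term converges for $r<r_1$ and is non-negative for $r>r_1$. So $T_\lambda(u,\sigma)\le0$, and $(u,\sigma)$ is a minimizer with $\Lambda(u,\sigma)=\lambda$. We may take $u\ge0$.

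\head{Monotonicity of the quark densities.} Write $M=M_\delta(\sigma(r))$, a non-decreasing function of $r$. The form $T_\lambda(\cdot,\sigma)$ is non-negative on radial functions and vanishes at $u$. Its Euler-Lagrange equation is \eqref{rad}, with $v=-u'/(\lambda+M)$ and
\begin{equation}\label{flux}
r^2v=\int_0^r(\lambda-M)\,u\,t^2\dd t .
\end{equation}
We rescale $u$ so that $\int w=1$. Uniqueness for the linear system gives $u>0$ for $r>0$. Since $u\in L^6$, \eqref{flux} gives $v=O(r^{1/2})$ at the origin, so $u$ is bounded.

For $r>r_1$ the function $r^2v$ is decreasing. Its limit is zero, since otherwise $|u'|\ge cr^{-2}$ with a fixed sign, and $u\notin L^2$. Thus also $r^2v=\int_r^\infty(M-\lambda)ut^2\dd t$. As $M$ is monotone, one of the two formulae shows that $v(r)>0$ at each $r>0$.

The angle $\theta=\arctan(v/u)$ therefore lies in $(0,\pi/2)$, tends to zero at the origin, and obeys
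\begin{equation}\label{theta}
\theta'=\lambda-M\cos2\theta-\frac{\sin2\theta}{r}.
\end{equation}
As long as $\theta\le\pi/4$ we have $\theta'\le\lambda-4\theta/(\pi r)$. Integration gives
\begin{equation}\label{thb}
\theta\le\frac\pi4\,\frac{\lambda r}{\gamma},\qquad\gamma=1+\frac\pi4 .
\end{equation}
So $\theta$ can reach $\pi/4$ only where $\lambda r\ge\gamma$. From such a point on, \eqref{theta} would give $\theta'\ge\lambda(1-1/\gamma)>0$, which contradicts $\theta<\pi/2$. Hence $0<v<u$ everywhere, and $v/u\le4\theta/\pi\le\lambda r/\gamma$. Now \eqref{rad} yields
\begin{equation}\label{mono}
s'=-4\lambda uv+\frac{4v^2}{r}\le-4\lambda\Big(1-\frac1\gamma\Big)uv,\qquad w'=-4Muv-\frac{4v^2}{r}\le0 .
\end{equation}
Thus $s$ and $w$ are positive and decreasing. Finally, $T_\lambda=0$ reads
\begin{equation}\label{Mw}
\int Mw=\lambda\int s\le\lambda .
\end{equation}

\head{Equation for $\sigma$.} Let $\tilde\sigma\in\CC$ and $\sigma_t=\sigma+t(\tilde\sigma-\sigma)$. Since $\partial_\lambda T_\lambda=-\int w=-1$ at the minimizer, implicit differentiation gives
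\begin{equation}
\frac{\dd}{\dd t}\Lambda(u,\sigma_t)\Big|_{t=0}=\int M_\delta'(\sigma)(\tilde\sigma-\sigma)\,s .
\end{equation}
Differentiation under the integral is allowed because $M'_\delta$ is bounded, $|u'|\le Cu$, $u\in L^2\cap L^\infty$ and $\tilde\sigma-\sigma\in L^2$.

Keep $s$ fixed and put $\CJ(\tilde\sigma)=H_0(\tilde\sigma)+N\int M_\delta(\tilde\sigma)s$. We have shown that the right derivative of $\CJ(\sigma_t)$ at $t=0$ is non-negative. The functional $\CJ$ is convex, since $p\ge1$ and $s>0$. So $\sigma$ minimizes it over $\CC$.

Symmetric decreasing rearrangement does not increase $H_0$. It does not decrease $\int(M_\delta(0)-M_\delta(\tilde\sigma))s$, because $s$ is radially decreasing \cite{LL}. Hence $\sigma$ minimizes $\CJ$ over all non-negative functions. Consequently \eqref{rads} holds, with $M_\delta$, in $\{\sigma>0\}$. Variations of positive sign also give $\Delta\sigma\le pb\sigma^{p-1}$ as distributions on $\R^3$, with $\sigma^0=1$.

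\head{Uniform bounds.} All constants below are independent of $\delta$. For $r\le r_0=1/C_1$, \eqref{thb} gives $\cos2\theta\ge c$. Integrating \eqref{theta} and using $\theta\ge0$, we get $\int_0^{r_0}M\,\dd r\le C$. This has two consequences.

First, $-(\ln w)'=2M\sin2\theta+4r^{-1}\sin^2\theta$ has a bounded integral over $(0,r_0)$. So $w\le w(0)\le Cw(r_0)\le C$, where the last step uses monotonicity and $\int w=1$.

Second, $M(r_0/2)\le C$ by monotonicity. For small $\delta$ this gives $\sigma\ge c$ on $B_{r_0/2}$, so $\Delta\sigma\ge-C$ there by \eqref{rads}. The maximum principle and \eqref{decay} then give $\sigma\le C$. In summary,
\begin{equation}\label{unif}
\sigma,\,w\le C\ \mbox{ and }\ \Delta\sigma\le C\ \mbox{ on }\R^3,\qquad\sigma\ge c\ \mbox{ and }\ |\Delta\sigma|\le C\ \mbox{ on }B_{r_0/2}.
\end{equation}

\head{Removing the regularization.} The functions $\sigma=\sigma_\delta$ are equicontinuous near the origin by \eqref{unif}, and elsewhere because they are radial and bounded in $H^1$. By \eqref{decay}, a subsequence converges uniformly as $\delta\to0$, and we may assume that $\lambda_\delta\to\lambda$. The limit $\sigma$ has $H_0(\sigma)\le C_1$, and it is positive exactly on a ball $\Omega=B_R$ with $r_0/2\le R\le\infty$.

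On compact subsets of $\Omega$ the masses converge uniformly, and $u,v$ are uniformly Lipschitz by \eqref{rad} and $v/r\le\lambda u$. A further subsequence thus converges to a solution of the differential equations \eqref{rad}, \eqref{rads} in $\Omega$. The limiting fields $\sigma,\psi$ are smooth there by elliptic regularity. The bounds \eqref{mono}, \eqref{unif} and $0\le v\le u$ persist.

By \eqref{Mw}, the integral of $w$ over $\{\sigma_\delta\le2\veps\}$ is at most $C\veps^q$ for $\delta\le\veps$. So no norm is lost in the limit, and $\int_\Omega w=1$. Fatou's lemma gives $\int_\Omega Mw\le\lambda$, whence $\lambda>0$.

\head{The edge of the bag.} Suppose that $R<\infty$. Since $\Delta\sigma\le C$ on $\R^3$, the function $r^2\sigma'-Cr^3/3$ is non-increasing, and $\sigma'=0$ for $r>R$. Hence, for $r$ just below $R$,
\begin{equation}
0\le-\sigma'\le C(R-r),\qquad\sigma\le C(R-r)^2 .
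\end{equation}
So $\sigma\in C^1(\R^3)$, and integrating \eqref{rads} shows that $\int_\Omega\sigma^{-q-1}s<\infty$.

Assume that $w(R-)>0$. Then either $s(R-)>0$, or $u(R-)=v(R-)>0$ and $s'\le-c$ near $R$ by \eqref{mono}. In both cases $s\ge c(R-r)$. This gives $\sigma^{-q-1}s\ge c(R-r)^{-1-2q}$, which is not integrable. Therefore $w(R-)=0$, and $\psi$ extends continuously by zero.

Whether $R$ is finite or not, $|\psi||\nabla\psi|\le C(\lambda+M)w$ is integrable over $\Omega$, and $\CE<\infty$. We have thus obtained a stationary state. It is subcritical, since $\Phi=0$ and $w$ is bounded. Theorem 1 now shows that $R<\infty$, and Theorem 2 is proved.

\section{Flux tubes}

\noindent{\bf Static quarks.} We represent a heavy quark and antiquark by conducting closed balls $K_+$ and $K_-$ of radius $R_0$, centered at $0$ and $(0,0,L)$ with $L>2R_0$. They carry opposite charges along a fixed unit vector $\xi\in\mathrm{su}(N)$. We put $\CA_k=0$ and $\Phi=gU\varphi\,\xi$, with a constant $U$ and a real function $\varphi$. All commutators vanish, so Amp\`ere's law holds.

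Let $\CU$ be the set of compactly supported Lipschitz functions equal to 1 on $K_+$ and to 0 on $K_-$. For charges $\pm Q/g$ with $Q>0$, the energy is
\begin{equation}
H_L(\sigma)=\frac{Q^2}{2\,\cp(\sigma)}+H_0(\sigma),\qquad\cp(\sigma)=\inf_{\varphi\in\CU}\int\sigma^2|\nabla\varphi|^2 ,
\end{equation}
and $U=Q/\cp(\sigma)$. The static potential $\CV(L)$ is the infimum of $H_L$ over $\sigma\ge0$.

Finiteness of $H_0$ implies $\sigma\in L^2$, so $\varphi$ can be cut off at infinity at no cost. In particular, if $K_-$ is removed then $\cp(\sigma)=0$, and an isolated quark has infinite energy. Define
\begin{equation}\label{tau}
\tau=\inf_{f\ge0}\Big\{\frac{Q^2}{2\int_{\R^2}f^2}+\int_{\R^2}\Big(\frac12|\nabla f|^2+bf^p\Big)\Big\}.
\end{equation}
The Gagliardo-Nirenberg inequality $\int f^2\le C\|\nabla f\|_2^{2-p}\int f^p$ shows that $\tau>0$.

\head{Theorem 3.} {\it The infimum $\CV(L)$ is attained, and every minimizer vanishes outside a compact set. Moreover $\CV(L)\ge\tau(L-2R_0)$ and $\CV(L)/L\to\tau$ as $L\to\infty$. For $G=\sSU(3)$ one has $\CV(L)=\tau L+O(1)$ with
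\begin{equation}\label{tension}
\tau=\frac54\,\big(2\pi j^2b^2Q^4\big)^{1/5},
\end{equation}
where $j$ is the first positive zero of the Bessel function $J_1$.}

\head{Existence.} The energy is finite if $\sigma=1$ on a ball containing $K_\pm$. A minimizing sequence is bounded in $H^1$, so a subsequence converges weakly and in $L^2_{\rm loc}$. Being an infimum of continuous functionals, $\cp$ is upper semicontinuous on $L^2_{\rm loc}$. Hence $H_L$ is lower semicontinuous, and the limit is a minimizer.

\head{Compact support.} Let $\sigma$ be any minimizer. Choose $\varphi_i\in\CU$ minimizing for $\cp(\sigma)$, with $0\le\varphi_i\le1$. By the projection theorem, $\sigma\nabla\varphi_i$ converges in $L^2$ to a field $Z$ with $\int|Z|^2=\cp(\sigma)$. This field is orthogonal to $\sigma\nabla h$ for all compactly supported Lipschitz $h$ vanishing on $K_\pm$. Let $\varphi$ be a weak-$*$ limit of $\varphi_i$ in $L^\infty$, and let $\zeta$ be a test function supported away from $K_\pm$. Taking $h=\zeta\varphi_i$ and passing to the limit, we get
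\begin{equation}\label{F1}
\dv(\varphi\sigma Z)=|Z|^2\qquad\mbox{outside }K_\pm .
\end{equation}
Orthogonality also gives $\int Z\cdot\sigma\nabla\tilde\varphi=\cp(\sigma)$ for every $\tilde\varphi\in\CU$. For $\sigma_t=(1+t\zeta)\sigma$, the Cauchy-Schwarz inequality therefore yields
\begin{equation}
H_L(\sigma)\le H_L(\sigma_t)\le\frac{U^2}{2}\int\frac{|Z|^2}{(1+t\zeta)^2}+H_0(\sigma_t),
\end{equation}
with equality at $t=0$. So the derivative of the right side vanishes at $t=0$, that is,
\begin{equation}\label{F2}
\dv(\sigma\nabla\sigma)=|\nabla\sigma|^2+pb\sigma^p-U^2|Z|^2\qquad\mbox{outside }K_\pm .
\end{equation}
Put $X=\sigma\nabla\sigma+2U^2\varphi\sigma Z$ and $e=|\nabla\sigma|^2+b\sigma^p+U^2|Z|^2$. By \eqref{F1} and \eqref{F2} we have $\dv X\ge e$, and clearly $|X|\le(1+2U)\sigma\sqrt e$. Since $e$ is integrable, the lemma of Section 3 applies with $\ell=0$ on all sufficiently distant balls. Hence $\sigma$, and with it the flux $\sigma Z$, vanishes outside a compact set.

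\head{Lower bound.} Let $I(z)$ be the integral of $\sigma^2$ over the plane $x^3=z$. Use trial functions $\varphi$ that depend only on $x^3$, cut off at infinity, with slope proportional to $(I+\veps)^{-1}$ between the two balls. Letting $\veps\to0$ gives
\begin{equation}
\frac1{\cp(\sigma)}\ge\int_{R_0}^{L-R_0}\frac{\dd z}{I(z)} .
\end{equation}
Applying \eqref{tau} in each plane, we obtain $H_L(\sigma)\ge\tau(L-2R_0)$.

\head{Upper bound.} Let $f\ge0$ be a non-zero Lipschitz function on $\R^2$, supported in a disc of radius $R_1>R_0$, and put $I=\int f^2$. Let $D_\pm$ be the cylinders of radius $R_1$ and height $2R_1$ concentric with $K_\pm$. For large $L$, choose $\sigma$ equal to $f(x^1,x^2)$ between them, modified in neighborhoods of $D_\pm$ of fixed size so that $\sigma\ge1$ on $D_\pm$ and $\sigma\ge f$ between them. This can be done with $H_0(\sigma)\le L\int(\frac12|\nabla f|^2+bf^p)+C_f$.

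For $\varphi\in\CU$ let $\bar\varphi(z)=I^{-1}\int f^2\varphi(\cdot,z)$. Denote by $a_+,a_-,a_0$ the $L^2$ norms of $\sigma\nabla\varphi$ over $D_+$, $D_-$ and the slab between them. The Poincar\'e and trace inequalities give $|\bar\varphi(R_1)-1|\le C_fa_+$ and $|\bar\varphi(L-R_1)|\le C_fa_-$. The Cauchy-Schwarz inequality gives $|\bar\varphi(R_1)-\bar\varphi(L-R_1)|\le(L/I)^{1/2}a_0$. Therefore
\begin{equation}
1\le\big(L/I+2C_f^2\big)\big(a_0^2+a_+^2+a_-^2\big),
\end{equation}
and $1/\cp(\sigma)\le L/I+2C_f^2$. So $\CV(L)$ is at most $L$ times the expression in braces in \eqref{tau}, plus a constant depending on $f$. Such functions $f$ are dense, and hence $\CV(L)/L\to\tau$.

\head{String tension for $\sSU(3)$.} Here $p=1$. We use the sharp Nash inequality of Carlen and Loss \cite{CL}, which in two dimensions reads
\begin{equation}
\Big(\int f^2\Big)^2\le\frac4{\pi j^2}\int|\nabla f|^2\,\Big(\int|f|\Big)^2 .
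\end{equation}
Call the three terms in \eqref{tau} $x,y,z$, in that order. The inequality says that $x^2yz^2\ge\pi j^2b^2Q^4/32$. The inequality between arithmetic and geometric means then gives
\begin{equation}
x+y+z\ge5\,\big(x^2yz^2/16\big)^{1/5}\ge\frac54\big(2\pi j^2b^2Q^4\big)^{1/5}.
\end{equation}
To see that this is attained, put $k=(2\pi j^2b^2/Q)^{1/5}$ and
\begin{equation}
f(r)=\frac b{k^2}\Big(1-\frac{J_0(kr)}{J_0(j)}\Big)\quad\mbox{for }r\le\frac jk,\qquad f(r)=0\quad\mbox{for }r>\frac jk .
\end{equation}
This is the optimizer of \cite{CL}, and also the profile of the planar Q-ball of \cite{AL}. It has $\int f=\pi j^2b/k^4$, $\int f^2=2\pi j^2b^2/k^6$ and $\int|\nabla f|^2=\pi j^2b^2/k^4$. Hence $x=z=2y=Qk/2$, which proves \eqref{tension}. Since $f$ is Lipschitz with compact support, the upper bound gives $\CV(L)\le\tau L+C$ for large $L$. This completes the proof of Theorem 3.

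\section{Conclusions}

Whether a gauge bundle can collapse at a finite distance depends on how the action behaves for small fibres. The quartic Lagrangian of \cite{Popov} does not allow it for regular fields. Keeping the volume and the curvature of the fibres gives a sub-quadratic potential, and the Kaluza-Klein mass gives a barrier for the quarks. For $\sSU(N)$ with $N\ge3$ these two terms force every subcritical stationary state into a compact bag. They also produce compact baryons and compact quark-antiquark states with a linear potential.

The results are classical, and they concern the Lagrangian \eqref{L} rather than QCD. Theorem 1 covers arbitrary non-Abelian fields, but it assumes \eqref{sub}. The two existence theorems are more special: the baryon has a vanishing gluon field, and the flux tube has static sources along one color direction. We have not constructed a state with both dynamical quarks and a non-zero gluon field, and we have not studied stability under general non-Abelian perturbations.

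\end{document}
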